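\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defn}{Definition}
\newtheorem*{mainthm}{Main Theorem}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}
\title[Quaternionic skew-hermitian forms with good reduction]{A short proof of the finiteness theorem for special unitary groups of quaternionic skew-hermitian forms with good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the function field of a curve over a field of characteristic $\neq 2$ and of type $(\mathrm F_2')$. Srinivasan proved that, in each dimension, only finitely many universal coverings of special unitary groups of quaternionic skew-hermitian forms over $K$ have good reduction at all points of the curve. We give a short proof. In place of the unramified cohomology of a conic, it uses a quadratic splitting field and two elementary facts from Lewis's exact sequence. The count then takes place in the Witt rings of $K$ and of one quadratic extension of $K$.
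\end{abstract}
\maketitle

\section{Introduction}
Shafarevich's finiteness problem for abelian varieties has an analogue for linear algebraic groups. A reductive group $G$ over a field $K$ has \emph{good reduction} at a discrete valuation $v$ if $G\otimes_K K_v$ is the generic fiber of a reductive group scheme over the valuation ring of the completion $K_v$. One asks whether good reduction at a large set of valuations leaves only finitely many forms of $G$.

For function fields of curves, some condition on the constant field $k$ is needed. Following \cite{Rap19}, for $r$ invertible in $k$, we say that $k$ is \emph{of type} $(\mathrm F_r')$ if $\ell^\times/(\ell^{\times})^r$ is finite for every finite separable extension $\ell/k$. Chernousov, Rapinchuk and Rapinchuk proposed the following.

\begin{con}[Conjecture 7.3 in \cite{CRR}]
Let $C$ be a smooth affine geometrically integral curve over $k$ and $G$ an absolutely almost simple simply connected group over $k(C)$. Suppose that the root system of $G$ has $r$ automorphisms, that $r$ is invertible in $k$, and that $k$ is of type $(\mathrm F_r')$. Then, up to isomorphism, only finitely many forms of $G$ have good reduction at every closed point of $C$.
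\end{con}

They established this finiteness for spinor groups of quadratic forms, and for special unitary groups of hermitian forms over quadratic extensions and quaternion algebras. The quaternionic skew-hermitian case was settled by Srinivasan \cite{Sri}, and we give a new proof of her theorem.

\begin{mainthm}
Let $k$ be a field of characteristic $\neq2$ and of type $(\mathrm F_2')$, let $C$ be a geometrically integral curve over $k$, and let $V$ be the set of discrete valuations of $K=k(C)$ given by the closed points of $C$. Fix $m$, and let $h$ range over the non-degenerate $m$-dimensional skew-hermitian forms over all quaternion $K$-algebras with canonical involution. Then the universal coverings of the groups $SU_m(h)$ that have good reduction at every $v\in V$ fall into finitely many $K$-isomorphism classes.
\end{mainthm}

The proof in \cite{Sri} splits the quaternion algebra $Q$ over the function field $K(Q)$ of its conic and extends the valuations to that field. It relies on the injectivity of skew-hermitian Witt groups under $K(Q)/K$ (\cite{PSS}, see also \cite{Dej}). It also relies on the description in \cite{Ber} of the unramified cohomology of a conic in all degrees, which brings in $\mu_4$-coefficients. The recent analogue for two-dimensional global fields \cite{Rap26} also goes through the unramified cohomology of $K(Q)$.

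We need neither result. We split $Q=(a,b)$ over $L=K(\sqrt a)$, which is again the function field of a curve. The information lost in passing to $L$ is easy to describe. A form that becomes hyperbolic over $L$ has the shape $\qf{c_1i,\dots,c_ni}$ with $c_s\in K^\times$. Its Witt class is determined by the quadratic form $\qf{1,-a}\otimes\qf{c_1,\dots,c_n}$ over $K$, taken modulo multiples of the norm form of $Q$. So we only have to count quadratic forms over $K$ and over $L$. The deep inputs are the Milnor conjecture and the finiteness of the mod $2$ \'etale cohomology of curves, both of which are already used for split $Q$ in \cite{CRR}.

The description of the lost information is part of an exact sequence of Lewis (\cite{Lew}, see also \S4 of \cite{QT}), and we prove the two facts we need from it. Describing skew-hermitian forms by quadratic forms split by $L$ is also a key idea in \cite{Bec}. We count quadratic forms by the method of \cite{CRR}. Two of our steps have precursors in \cite{Sri}: Lemma \ref{lem:local} rests on the same principle as Theorem 3.1 there, and our correction by a multiple of the norm form parallels the use of cokernels in Theorem 7.3 there. We bypass the intermediate criterion for abstract pairs $(K,V)$ (Theorem 3.2 in \cite{Sri}) and do not reprove it. Our argument gives a different bound, stated in Theorem \ref{thm:count}.

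\section{Notations}
Fields have characteristic $\ne2$ and forms are non-degenerate. We write $W(F)$ for the Witt ring of a field $F$ and $I^d(F)$ for the $d$-th power of its fundamental ideal. We put $\pf a=\qf{1,-a}$ and $\pf{a,b}=\pf a\pf b$.

For a discrete valuation $v$ on $F$, the completion is $F_v$, its valuation ring is $\cO_v$, the residue field is $F^{(v)}$, and the residue of $u\in\cO_v$ is $u(v)$. We fix a uniformizer $\pi_v$. The second residue map $\partial_v\colon W(F)\to W(F_v)\to W(F^{(v)})$ is the additive map with $\partial_v\qf u=0$ and $\partial_v\qf{\pi_vu}=\qf{u(v)}$ for units $u$. Closed points of a smooth curve are identified with their valuations.

The quaternion algebra $(a,b)_S$ over a ring $S$ has generators $i,j$ with $i^2=a$, $j^2=b$, $ij=-ji$. Its canonical involution is $z\mapsto\bar z$, and $X^*$ is the conjugate transpose of a matrix $X$ over it. An $n$-dimensional skew-hermitian form is a form on a free right module of rank $n$. For a quadratic form $\varphi=\qf{c_1,\dots,c_n}$, the product $\varphi\qf i$ is the skew-hermitian form $\qf{c_1i,\dots,c_ni}$.

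Throughout, $k,C,K,V,m$ are as in the Main Theorem, and $N$ is a fixed integer with $2^{N+1}>8m$.

\section{Outline of the proof of the Main Theorem}
Replacing $C$ by a dense open subset can only enlarge the set of groups to be counted. We therefore assume from now on that $C=\Spec R$ is smooth and affine.

For a smooth connected curve $U$ over $k$ with function field $F$, consider the residue maps
\begin{align*}
r^d_U\colon H^d(F,\mu_2)&\longrightarrow\bigoplus_{v}H^{d-1}(F^{(v)},\mu_2)\qquad(d\geq1),\\
\partial_U\colon W(F)/I^{N+1}(F)&\longrightarrow\bigoplus_{v}W(F^{(v)})/I^N(F^{(v)}),
\end{align*}
where $v$ runs over the closed points of $U$.

\begin{prop}\label{prop:res}
The maps $r^d_U$ and $\partial_U$ have finite kernels and finite cokernels.
\end{prop}
\begin{proof} See \S\ref{sec:res}. \end{proof}

\begin{defn}
Let $Q=(a,b)_K$ with $a,b$ units at $v$, and put $A_v=(a,b)_{\cO_v}$. An $n$-dimensional skew-hermitian form over $Q$ is \emph{unimodular at $v$} if over $K_v$ it has a Gram matrix in $GL_n(A_v)$.
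\end{defn}

\begin{prop}\label{prop:good}
Let $h$ be a skew-hermitian form of dimension $m\geq2$ over $Q=(a,b)_K$, and suppose that the universal covering of $SU_m(h)$ has good reduction at $v\in V$. Then the class $[Q]\in H^2(K,\mu_2)$ has residue zero at $v$. If $a,b$ are units at $v$, then $\pi_v^{n}h$ is unimodular at $v$ for some $n\in\mathbb Z$.
\end{prop}
\begin{proof} See \S\ref{sec:good}. \end{proof}

\begin{thm}\label{thm:count}
Let $a,b\in R^\times$, and suppose that $Q=(a,b)_K$ is a division algebra or that $a=b=1$. Let $L=K(\sqrt a)$, and let $C'$ be the smooth connected curve with coordinate ring $R[\sqrt a]\subset L$. If $\partial_C$ is surjective, then up to isometry there are at most
\[
|\ker\partial_{C'}|\cdot|\ker\partial_C|
\]
skew-hermitian forms of dimension $m$ over $Q$ that are unimodular at all $v\in V$.
\end{thm}
\begin{proof} See \S\ref{sec:proof}. \end{proof}

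\begin{proof}[Proof of the Main Theorem]
For $m=1$ only one-dimensional tori occur, and those with good reduction correspond to elements of the finite group $\ker r_C^1$. Let $m\geq2$. By Proposition \ref{prop:good}, the algebras $Q$ that occur have their classes in the finite group $\ker r^2_C$. So we may fix $Q=(a,b)_K$, taking $a=b=1$ if it is split.

Shrink $C$ so that $a,b\in R^\times$. The finitely many elements of the cokernel of $\partial_C$ have representatives supported on a finite set of points. After deleting these points, $\partial_C$ is surjective.

Let $h$ be a form over $Q$ whose group has good reduction at all $v\in V$. By Proposition \ref{prop:good}, there are integers $n_v$ such that $\pi_v^{n_v}h$ is unimodular at $v$. We can take almost all $n_v$ to be zero, since a Gram matrix of $h$ and its inverse are integral at almost all $v$. By surjectivity, there is a quadratic form $\psi$ over $K$ with $\dim\partial_v\psi\equiv n_v \pmod 2$ for all $v$. Its determinant $\lambda$ satisfies $v(\lambda)\equiv n_v\pmod 2$, so $\lambda h$ is unimodular at all $v\in V$. Since $SU_m(\lambda h)=SU_m(h)$, Theorem \ref{thm:count} and Proposition \ref{prop:res} finish the proof.
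\end{proof}

The two propositions are standard in substance and are proved in \S\ref{sec:prelim}. In \S\ref{sec:quad} we study the forms $\varphi\qf i$, and in \S\ref{sec:proof} we carry out the count.

\section{Preliminaries}\label{sec:prelim}
\subsection{Quadratic forms}
We use three classical facts, valid over any field $F$.
\begin{enumerate}[(Q1)]
\item A form of dimension $<2^d$ whose class lies in $I^d(F)$ is hyperbolic (Arason--Pfister; Chapter X, Hauptsatz 5.1 in \cite{Lam}).
\item A class in $W(F)$ that vanishes over every splitting field of $(a,b)_F$ lies in $\pf{a,b}W(F)$. This is trivial if the algebra is split. Otherwise, the function field of the Pfister form $\pf{a,b}$ is a splitting field whose Witt kernel is $\pf{a,b}W(F)$ (Chapter X, \S4 in \cite{Lam}).
\item A hermitian form $\qf{c_1,\dots,c_n}$ over a quadratic field extension $F(\sqrt a)/F$ is hyperbolic if its trace form $\pf a\qf{c_1,\dots,c_n}$ is hyperbolic (Jacobson; Chapter 10, \S1 in \cite{Sch}).
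\end{enumerate}

\subsection{Residue maps}\label{sec:res}
\begin{proof}[Proof of Proposition \ref{prop:res}]
By Corollary 3.2 in \cite{Rap19}, a smooth geometrically integral variety over a field of type $(\mathrm F_2')$ has finite \'etale cohomology groups with coefficients in $\mu_2$. This applies to $U$ over its field of constants, which is finite separable over $k$ and hence of type $(\mathrm F_2')$. The claim for $r_U^d$ now follows from the localization sequence
\[
H^d_{\text{\'et}}(U,\mu_2)\to H^d(F,\mu_2)\xrightarrow{r_U^d}\bigoplus_vH^{d-1}(F^{(v)},\mu_2)\to H^{d+1}_{\text{\'et}}(U,\mu_2).
\]

The map $\partial_v$ sends $I^d(F)$ into $I^{d-1}(F^{(v)})$. The Milnor conjecture (\cite{Voe}, \cite{OVV}) gives isomorphisms $I^d/I^{d+1}\simeq H^d(-,\mu_2)$, and these commute with residues (Satz 4.11 in \cite{Ara}). Thus $\partial_U$ respects finite filtrations, and its graded pieces are $\mathbb Z/2\to0$ and $r^1_U,\dots,r^N_U$. The snake lemma gives the claim for $\partial_U$.
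\end{proof}

\subsection{Good reduction}\label{sec:good}
\begin{proof}[Proof of Proposition \ref{prop:good}]
Let $B=M_m(Q\otimes_KK_v)$, with the involution $\sigma$ adjoint to $h$. By hypothesis, $\mathrm{Spin}(B,\sigma)$ has a reductive model $\mathcal G$ over $\cO_v$. This model is a form of the split group $G_0=\mathrm{Spin}_{2m}$.

Let $\Gamma=\mathrm{PGO}_{2m}$ be the automorphism group of $M_{2m}$ with its split orthogonal involution. The group $\Aut(G_0)$ is the extension of the group of diagram automorphisms by the adjoint group (Theorem 7.1.9 in \cite{Con}). Hence it contains $\Gamma$ as an open and closed subgroup, of index $3$ if $m=4$ and of index $1$ otherwise. So for the $\Aut(G_0)$-torsor $P=\Isom(G_0,\mathcal G)$, the quotient $P/\Gamma$ is finite \'etale over $\cO_v$.

The $\Gamma$-torsor over $K_v$ defined by $(B,\sigma)$ is the fiber of $P$ over a $K_v$-point of $P/\Gamma$. This point extends to $\cO_v$, hence so does the torsor. In other words, $B$ contains a $\sigma$-stable Azumaya $\cO_v$-order $\cB$. In particular, $[Q]$ has residue zero at $v$.

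Now let $a,b$ be units at $v$. The orders $\cB$ and $M_m(A_v)$ are Azumaya, hence maximal, hence conjugate (\S17 in \cite{Rei}). After a change of basis we may assume $\cB=M_m(A_v)$. If $H$ is the Gram matrix of $h$ in this basis, then $\sigma(X)=H^{-1}X^*H$, so $H$ normalizes $\cB$. Choose $n$ with $H'=\pi_v^nH\in\cB\setminus\pi_v\cB$. The two-sided ideal $H'\cB=\cB H'$ has nonzero image in the simple ring $\cB/\pi_v\cB$, so it equals $\cB$ by Nakayama's lemma. Thus $H'\in GL_m(A_v)$.
\end{proof}

\section{Reduction to quadratic forms over $K$ and $K(\sqrt a)$}\label{sec:quad}
\subsection{Morita equivalence}
Let $S$ be a field or a discrete valuation ring in which $2,a,b$ are units, and let $F$ be its fraction field. Suppose we are given a splitting $(a,b)_S\simeq M_2(S)$. Under it, $\bar z=J^{-1}z^tJ$ with $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

If $h$ is an $n$-dimensional skew-hermitian form over $(a,b)_F$ with Gram matrix $H$, then $\mathrm{diag}(J,\dots,J)H\in GL_{2n}(F)$ is symmetric and defines a quadratic form $q_h$. This is Morita equivalence (pp.~361--362 in \cite{Sch}). It is a bijection on isometry classes and respects orthogonal sums and scalar multiples, and $h$ is hyperbolic if and only if $q_h$ is. An invertible symmetric matrix over $S$ can be diagonalized over $S$, and $\det(Ji)=-a$. This gives the following.
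\begin{enumerate}[(M1)]
\item If $S$ is a discrete valuation ring and $H\in GL_n((a,b)_S)$, then $q_h$ has second residue zero.
\item There is $u\in S^\times$ such that $q_{\varphi\qf i}\simeq u\pf a\varphi$ for every quadratic form $\varphi$ over $F$.
\end{enumerate}

\subsection{The forms $\varphi\qf i$}
\begin{lem}[Lewis]\label{lem:lewis}
Let $Q=(a,b)_K$ be a division algebra and let $L=K(\sqrt a)$.
\begin{enumerate}[(i)]
\item If a skew-hermitian form $h$ over $Q$ becomes hyperbolic over $L$, then $h\simeq\varphi\qf i$ for some quadratic form $\varphi$ over $K$.
\item If $\pf a\varphi\in\pf{a,b}W(K)$, then $\varphi\qf i$ is hyperbolic.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $M\neq0$ be the underlying module. It suffices to find $x\in M$ with $h(x,x)=ci$ for some $c\in K^\times$. Indeed, $\qf{ci}$ is hyperbolic over $L$ by (M2), hence so is its orthogonal complement, and we can use induction on the dimension.

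If $h$ is isotropic, it contains the hyperbolic plane $\qf{i,-i}$, and $x$ exists. Suppose $h$ is anisotropic, and put $e=\sqrt a+i\in Q\otimes_KL$. Since $\sqrt a\,e=ie$, we have $(M\otimes_KL)e=Me$. By hypothesis $M\otimes_KL$ has a nonzero totally isotropic submodule. It is not killed by $e$, because $Q\otimes_KL$ is simple. Hence $h_L(xe,xe)=0$ for some nonzero $x\in M$. With $z=h(x,x)$, this reads
\[
0=(\sqrt a-i)\,z\,(\sqrt a+i)=(az-izi)+\sqrt a\,(zi-iz).
\]
So the nonzero pure quaternion $z$ commutes with $i$, which means that $z\in K^\times i$.

(ii) Write $\pf a\varphi=\pf{a,b}\rho$ in $W(K)$. Since $\bar jij=bi$, the form $\pf b\qf i$ is hyperbolic. Replacing $\varphi$ by $\varphi\perp-\pf b\rho$, we may therefore assume that $\pf a\varphi$ is hyperbolic. Let $D$ be a diagonal Gram matrix of $\varphi$. By (Q3), there is an invertible matrix $T$ over $K(i)$ with $T^*DT=\mathrm{diag}(1,-1,\dots,1,-1)$. As $T$ commutes with $i$, we get $T^*(Di)T=\mathrm{diag}(i,-i,\dots,i,-i)$.
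\end{proof}

\begin{lem}\label{lem:local}
Let $a,b\in K^\times$ be units at $v\in V$, and let $\varphi$ be a quadratic form over $K$. If $\varphi\qf i$ is unimodular at $v$, then
\[
\partial_v(\pf a\varphi)\in\pf{a(v),b(v)}\,W(K^{(v)}).
\]
\end{lem}
\begin{proof}
By Cohen's structure theorem, we may identify $\cO_v$ with $K^{(v)}[[\pi_v]]$. Let $E/K^{(v)}$ be any splitting field of $(a(v),b(v))$, and put $S=E[[\pi_v]]$. The elements $a/a(v)$ and $b/b(v)$ are squares in $S$, so $(a,b)_S\simeq M_2(S)$. By (M1) and (M2), the form $u\pf a\varphi$ over $E(\!(\pi_v)\!)$ has second residue zero for some $u\in S^\times$. Therefore $\partial_v(\pf a\varphi)$ vanishes over $E$. Now apply (Q2).
\end{proof}

\section{Proof of Theorem \ref{thm:count}}\label{sec:proof}
Let $\mathcal H$ be a set of representatives of the isometry classes to be counted.

\medskip
\noindent\emph{Step 1: over $L$, the forms in $\mathcal H$ fall into at most $|\ker\partial_{C'}|$ isometry classes.}

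Split $(a,b)$ over $R[\sqrt a]$ by
\[
i\mapsto\begin{pmatrix}\sqrt a&0\\0&-\sqrt a\end{pmatrix},\qquad j\mapsto\begin{pmatrix}0&b\\1&0\end{pmatrix}.
\]
This gives a splitting over $\cO_w$ for every closed point $w$ of $C'$. So by (M1), for $h\in\mathcal H$ the class of $q_{h_L}$ modulo $I^{N+1}(L)$ lies in $\ker\partial_{C'}$. If $h$ and $h'$ give the same class, then $q_{h_L}\perp-q_{h'_L}$ lies in $I^{N+1}(L)$ and has dimension $4m<2^{N+1}$. By (Q1) it is hyperbolic, so $h_L\simeq h'_L$.

If $a=b=1$, then $L=K$ and the proof is complete. Assume from now on that $Q$ is a division algebra.

\medskip
\noindent\emph{Step 2: for each $h_0\in\mathcal H$, at most $|\ker\partial_C|$ forms $h\in\mathcal H$ become isometric to $h_0$ over $L$.}

For each such $h$, Lemma \ref{lem:lewis}(i) gives a quadratic form $\varphi_h$ of dimension $2m$ with
\[
h\perp-h_0\simeq\varphi_h\qf i.
\]
This skew-hermitian form is unimodular at all $v\in V$. By Lemma \ref{lem:local}, we can write $\partial_v(\pf a\varphi_h)=\pf{a(v),b(v)}\rho_v$, with $\rho_v=0$ for almost all $v$. Since $\partial_C$ is surjective, we can choose $\rho_h\in W(K)$ with $\partial_v\rho_h\equiv\rho_v$ modulo $I^N(K^{(v)})$ for all $v$. As $a$ and $b$ are units, $\partial_v(\pf{a,b}\rho_h)=\pf{a(v),b(v)}\partial_v\rho_h$. Hence
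\[
\theta(h):=\pf a\varphi_h-\pf{a,b}\rho_h \ \bmod I^{N+1}(K)
\]
lies in $\ker\partial_C$. Fix these choices for every $h$. It remains to show that $\theta$ is injective.

Suppose $\theta(h)=\theta(h')$, and put $\varphi=\varphi_h\perp-\varphi_{h'}$. Then
\[
\pf a\varphi\in\pf{a,b}W(K)+I^{N+1}(K),\qquad \dim\pf a\varphi=8m<2^{N+1}.
\]
Over any splitting field $E$ of $Q$, the norm form $\pf{a,b}$ is hyperbolic. So over $E$ the form $\pf a\varphi$ lies in $I^{N+1}(E)$ and is hyperbolic by (Q1). By (Q2), $\pf a\varphi\in\pf{a,b}W(K)$, and by Lemma \ref{lem:lewis}(ii), $\varphi\qf i$ is hyperbolic. Thus $h$ and $h'$ are Witt equivalent. They have the same dimension, so they are isometric, and $h=h'$.

\medskip
The two steps give $|\mathcal H|\leq|\ker\partial_{C'}|\cdot|\ker\partial_C|$. \qed

\end{document}
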